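\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\vA}{\vec{\mathcal A}}
\newcommand{\vB}{\vec{\mathcal B}}
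\newcommand{\vW}{\vec{\mathcal W}}
\newcommand{\sE}{\mathsf E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\yo}{\mathsf y}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\GAT}{\mathrm{GAT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pre}{\mathrm{pre}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{The monoidal category of dependently sorted algebraic theories:\\ \emph{a short proof by strictification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almeida has shown that the category of contextual categories, or equivalently of Cartmell's generalized algebraic theories, is closed symmetric monoidal, with a tensor product that classifies bimorphisms. We give a shorter proof.

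The definition of a multimorphism depends on an ordering of its variables. We identify multimorphisms with isomorphism classes of \emph{models}, whose definition does not. For models, symmetry holds by definition and currying is an interchange of finite limits. The exponentials, the symmetric multicategory and the monoidal structure are all obtained from this identification. We then prove that the syntactic tensor product of theories presents the categorical one, without computing pushout-tensor maps.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A generalized algebraic theory is an equational theory whose sorts may depend on terms. Cartmell \cite{Car78,Car86} associated with such a theory $\bbA$ a contextual category $\cC(\bbA)$, and showed that this gives an equivalence
$$
\cC(-):\GAT\longrightarrow\Cont.
$$
In \cite{Alm25}, Almeida constructed a tensor product of theories by syntactic means. In \cite{Alm26} he defined exponentials $\cC^\cA$ and multimorphisms $(\cA_1,\dots,\cA_n)\to\cC$ of contextual categories. He proved that $\Cont$ has a closed symmetric monoidal structure with
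$$
\Cont(\cA_1\otimes\cdots\otimes\cA_n,\cC)\cong\Hom(\cA_1,\dots,\cA_n;\cC)\cong\Hom(\cA_2,\dots,\cA_n;\cC^{\cA_1}),
$$
and he sketched a proof that $\cC(\bbA\otimes\bbB)\cong\cC(\bbA)\otimes\cC(\bbB)$. We prove these statements again, for the same multimorphisms, exponentials and coherence isomorphisms (Theorems \ref{th:closed}, \ref{th:main} and \ref{th:syntax}). We use the definitions of \cite{Alm26}, but none of its results.

The difficulty comes from the linear order on the variables of a context. A bimorphism sends contexts of lengths $m$ and $n$ to a context of length $mn$, whose variables form a grid. The grid is listed lexicographically, and exchanging the arguments changes the list. In \cite{Alm26} these orders are carried through every construction. This calls for a calculus of transporting and pasting cellular diagrams, and then for shuffling diagrams and permutative morphisms.

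We keep the order out of the constructions. Each variable of the grid is described by a \emph{gap map}, the projection from that variable onto the variables on which it depends. A \emph{model} is a functor together with a type for each gap map. Models take values in a finitely complete category, so the codomain of a gap map is just a limit and need not be listed as a context. Permuting and currying the arguments of a model are then formal operations.

To return to multimorphisms, we filter the grid lexicographically. This exhibits each value of a model as the top of a tower of typed arrows, and such a tower is uniquely isomorphic to the tower of a unique context. Hence, for any order of the arguments, \emph{every model is isomorphic to exactly one multimorphism} (Theorem \ref{th:strict}).

\subsubsection*{Related work}

The theorem is Almeida's, and \cite{Alm26} contains the only earlier proof known to us. Several of our tools are borrowed.
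\begin{itemize}
\item For one variable, Theorem \ref{th:strict} is in essence the comparison of pseudo and strict maps in \cite[Prop.~46]{AhrLumNor24}. Almeida \cite{Alm26b} studies a different strictification problem, in which types are not part of the data and strictification can fail.
\item Our typed categories are a variant of Shulman's notions of fibred structure \cite{Shu19}. Their cores follow Voevodsky's construction of a C-system from a universe \cite{Voe15} and the contextual core of \cite{KapLum18}. Example \ref{ex:yoneda} is the natural model of \cite{Awo18}.
\item Putting types on gap maps is the idea behind the Reedy types of \cite{KapLum21} and the indexed sorts of \cite{Alm26}. Proposition \ref{prop:curry} is a form of the associativity of the Leibniz construction \cite{RieVer14}.
\item For clans, where being a display map is a property and no order appears, a corresponding tensor product and internal hom are given in \cite[\S4.2]{Moe22}.
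\item The passage from multicategories to monoidal categories is Hermida's \cite{Her00}, and is mentioned as an alternative in \cite[\S7]{Alm26}. The induction on axioms in \S\ref{sec:syntax} follows \cite[\S9]{Alm26}, with a different successor step.
\end{itemize}
Our contribution is the strictification theorem in several variables and the deduction of the monoidal structure from it.

\subsection*{Organization of the text}

\begin{itemize}
\item Section \ref{sec:prelim} recalls contextual categories and multimorphisms.
\item Section \ref{sec:typed} introduces models and shows how to curry them.
\item Section \ref{sec:strict} proves the strictification theorem and applies it to bimorphisms and exponentials.
\item Sections \ref{sec:multi} and \ref{sec:monoidal} construct the closed symmetric multicategory and the monoidal structure. Up to this point, the only imported result is that contextual categories can be presented by generators and relations.
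\item Section \ref{sec:syntax} treats the syntactic tensor product, taking its construction in \cite{Alm25} as given.
\end{itemize}

\section{Contextual categories and multimorphisms}
\label{sec:prelim}

\subsection{(Pre)contextual categories}

For arrows $f$ and $g$, a \emph{square} $f\to g$ is a morphism of the arrow category. Its \emph{top} joins the domains and its \emph{bottom} joins the codomains.

\begin{definition}
A \emph{precontextual category} $\cA$ consists of a small category $|\cA|$, a length $\ell(a)\in\mathbb N$ for each object, an arrow $p_a:a\to\partial a$ with $\ell(\partial a)=\ell(a)-1$ for each object of positive length, and a set of squares $p_a\to p_b$, called \emph{distinguished}. A \emph{contextual functor} is a functor that preserves these data strictly. We call $\cA$ \emph{contextual} if:
\begin{enumerate}[label=(\roman*)]
\item it has exactly one object $1$ of length $0$, and this object is terminal;
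\item distinguished squares are pullbacks, include the identity squares, and are closed under composition;
\item for each $p_b$ and each $f:c\to\partial b$, exactly one distinguished square $p_a\to p_b$ has bottom $f$.
\end{enumerate}
Contextual categories and contextual functors form the category $\Cont$.
\end{definition}

A \emph{display map} is a finite composite of arrows $p_a$. In a contextual category, stacking distinguished squares gives the \emph{distinguished pullback} of a display map along any arrow. We write $\cO_m^\pre$ for the precontextual category $o_m\to\cdots\to o_0$, with $\ell(o_i)=i$ and no distinguished squares.

\subsection{Sieves and gap maps}

The objects of positive length of a precontextual category $\cA$ form a poset $T(\cA)$, where $a'\le a$ if there is a display map $a\to a'$. They are also the objects of a category $\fD(\cA)$, whose arrows $a\to b$ are the squares $p_a\to p_b$ that are identities or composites of distinguished squares.

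Let $\vA=(\cA_i)_{i\in I}$ be a family of precontextual categories indexed by a finite set, possibly empty. Put
$$
|\vA|=\prod_i|\cA_i|,\qquad T=T(\vA)=\prod_iT(\cA_i),\qquad \fD=\fD(\vA)=\prod_i\fD(\cA_i).
$$
Display maps give a functor $T^\op\to|\vA|$. A \emph{sieve} is a downward closed subset of $T$. Each $x\in T$ determines finite sieves $x^\le=\{y\mid y\le x\}$ and $x^<=\{y\mid y<x\}$. For a tuple $x\notin T$ we put $x^\le=\varnothing$. We write $\partial_ix$ for the result of applying $\partial$ to the $i$-th entry of $x$.

A functor $G$ on $|\vA|$ is \emph{reduced} if $G(x)$ is terminal for every $x\notin T$. For a finite sieve $X$, let $G[X]$ denote a limit of $G$ over $X^\op$, when one exists. We take $G[x^\le]=G(x)$ for $x\in T$. A cone over a union of sieves is a family of cones that agree on the pairwise intersections. In particular,
\begin{equation}
\label{eq:union}
G[X\cup Y]=G[X]\times_{G[X\cap Y]}G[Y].
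\end{equation}
The \emph{gap map} of a reduced functor $G$ at $x\in T$ is the canonical arrow
$$
\gap_xG:G(x)\longrightarrow G[x^<].
$$
We have $x^<=\bigcup_i(\partial_ix)^\le$. So an arrow into $G[x^<]$ is a family of arrows into the objects $G(\partial_ix)$, called its \emph{components}, that agree in $G(\partial_i\partial_jx)$ for $i\ne j$. An arrow $Q:x\to x'$ of $\fD$ provides compatible arrows $x\to x'$, $\partial_ix\to\partial_ix'$ and $\partial_i\partial_jx\to\partial_i\partial_jx'$ in $|\vA|$. It therefore induces a square
$$
\gap_QG:\gap_xG\longrightarrow\gap_{x'}G,
$$
functorially in $Q$ and naturally in $G$. None of this uses an order on $I$.

\subsection{Multimorphisms}

Now let $I$ be linearly ordered. Call a sieve \emph{bounded} if it is empty or contained in some $x^\le$. Since $x^\le$ is a product of chains, a bounded sieve $X$ carries the lexicographic order $\trianglelefteq$. This is a linear order that refines $\le$ and does not depend on the bound $x$. If $X\ne\varnothing$, removing its $\trianglelefteq$-last element leaves a bounded sieve $X^-$.

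\begin{definition}
Let $\cC$ be a contextual category. A functor $F:|\vA|\to|\cC|$ is \emph{cellular} if $F(x)=1$ for $x\notin T$, and the restriction of $F$ to $T^\op$ extends along $x\mapsto x^\le$ to a contravariant functor $X\mapsto F[X]$ on bounded sieves such that:
\begin{enumerate}[label=\textbf{(M\arabic*)}]
\item $F[\varnothing]=1$, and for $X\ne\varnothing$ the arrow $F[X]\to F[X^-]$ is $p_{F[X]}$;
\item if $X\subset Y$ have the same last element, then the induced square $p_{F[Y]}\to p_{F[X]}$ is distinguished.
\end{enumerate}
\end{definition}

The next lemma shows that the two uses of square brackets agree.

\begin{lemma}
\label{lem:cellular}
If $F$ is cellular, then each cone $(F[X]\to F(x))_{x\in X}$ is a limit. It is preserved by any functor that preserves the terminal object and sends distinguished squares to pullbacks. The extension $F[-]$ is determined by $F$.
\end{lemma}

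\begin{proof}
We use induction on the size of $X$. There is nothing to prove if $X$ is empty or of the form $x^\le$. Otherwise let $x$ be its last element. Then $X$ is the union of the smaller sieves $X^-$ and $x^\le$, whose intersection is $x^<$. By (M2), $F[X]$ is the distinguished pullback of $F(x)\to F[x^<]$ along $F[X^-]\to F[x^<]$. This determines $F[X]$ and its cone, and the claims about limits follow from \eqref{eq:union}. The arrows between the objects $F[X]$ are determined by the limit property.
\end{proof}

\begin{definition}
A \emph{multimorphism} $\vA\to\cC$ is a cellular functor $F$ such that
\begin{enumerate}[label=\textbf{(M\arabic*)},start=3]
\item $\gap_QF$ is distinguished for every arrow $Q$ of $\fD$.
\end{enumerate}
We write $\Hom(\vA;\cC)$ for the set of multimorphisms.
\end{definition}

By Lemma \ref{lem:cellular}, this is the definition of \cite[\S\S4--5]{Alm26}, where the $F[X]$ are required to be limits and are chosen separately under each bound.\footnote{We have made two conventions explicit: $F(x)=1$ when an entry of $x$ has length $0$, and identity squares are allowed in (M3) when the sources are only precontextual.} A unary multimorphism is a contextual functor, and a nullary one is an object of length $1$. Contextual functors send each $x^\le$ isomorphically onto a sieve of the same form, so composing with them on either side preserves multimorphisms.

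\section{Typed categories and models}
\label{sec:typed}

\subsection{Typed categories}

\begin{definition}
Let $\sE$ be a finitely complete category, possibly large, and let $S$ be a presheaf on the category whose objects are the arrows of $\sE$ and whose morphisms are the pullback squares. An element of $S(f)$ is a \emph{typing} of $f$, and a \emph{typed arrow} is an arrow with a typing. A square between typed arrows is \emph{typed} if it is a pullback and restricts the typing of its target to that of its source.

We call $(\sE,S)$, or just $\sE$, a \emph{typed category} if it is \emph{rigid}: a typed square from a typed arrow to itself whose bottom is an identity is the identity square.
\end{definition}

Any pullback of a typed arrow has a unique typing that makes the pullback square typed. In particular, typings can be moved along isomorphisms, so choices of limits do not matter. The pasting law for pullbacks gives the \emph{cancellation rule}: if $\sigma$ and $\tau$ are composable squares between typed arrows, and $\tau$ and $\tau\sigma$ are typed, then so is $\sigma$.

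\begin{definition}
A \emph{model} of $\vA$ in a typed category $\sE$ is a reduced functor $G:|\vA|\to\sE$ with a typing of each $\gap_xG$, such that every square $\gap_QG$ is typed. An \emph{isomorphism of models} is a natural isomorphism $G\to G'$ whose induced squares $\gap_xG\to\gap_xG'$ are typed.
\end{definition}

This definition uses no order on $I$. For a single $\cA$, the gap maps are the arrows $G(p_a)$, and a model sends distinguished squares to typed squares. A model of $\cO_m^\pre$ is a chain of typed arrows $e_m\to\cdots\to e_0$ with $e_0$ terminal. We call such a chain a \emph{tower}.

\begin{construction}
\label{con:push}
Let $F:\vA\to\cB$ be a multimorphism and $G$ a model of $\cB$ in $\sE$. By Lemma \ref{lem:cellular}, $G$ preserves the limits $F[X]$, so
$$
\gap_x(GF)=G(p_{Fx}).
$$
These arrows are typed, and by (M3) their typings make $GF$ a model of $\vA$ in $\sE$.
\end{construction}

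\subsection{Exponentiation of typed categories}

Let $\sE$ be a typed category, and let $\sE^{\vA}$ be the category of reduced functors $|\vA|\to\sE$. It has pointwise finite limits. For an arrow $\pi:G\to F$ of $\sE^{\vA}$ and $x\in T$, consider the canonical arrow
$$
\gap_x\pi:G(x)\longrightarrow M_x\pi:=G[x^<]\times_{F[x^<]}F(x).
$$
It is functorial in $x\in\fD$ and with respect to squares $\pi'\to\pi$.

\begin{lemma}
\label{lem:detect}
A square $\sigma:\pi'\to\pi$ in $\sE^{\vA}$ is a pullback if and only if $\gap_x\sigma:\gap_x\pi'\to\gap_x\pi$ is a pullback for all $x\in T$.
\end{lemma}

\begin{proof}
Write $\pi':G'\to F'$ and $\pi:G\to F$. At a tuple outside $T$, all four corners of $\sigma$ are terminal. Let $x\in T$, and suppose that $\sigma$ is a pullback at every $y<x$. Taking limits gives $G'[x^<]=G[x^<]\times_{F[x^<]}F'[x^<]$, and hence
$$
M_x\pi'=G[x^<]\times_{F[x^<]}F'(x)=M_x\pi\times_{F(x)}F'(x).
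$$
By pasting, $\sigma$ is a pullback at $x$ if and only if $\gap_x\sigma$ is a pullback. This gives one implication directly and the other by induction on $x$.
\end{proof}

\begin{construction}
\label{con:exp}
Define a typing of an arrow $\pi$ of $\sE^{\vA}$ to be a family of typings of the arrows $\gap_x\pi$ for which all the squares $\gap_Q\pi$ are typed. To restrict it along a pullback square $\sigma:\pi'\to\pi$, restrict each member along the pullback square $\gap_x\sigma$. The squares $\gap_Q\pi'$ are then typed by cancellation. By Lemma \ref{lem:detect}, a square $\sigma$ between typed arrows satisfies
\begin{equation}
\label{eq:typed}
\sigma\text{ is typed}\iff\gap_x\sigma\text{ is typed for all }x\in T.
\end{equation}
Suppose that a typed square $\sigma:\pi\to\pi$ has identity bottom and top $\varphi$. If $\varphi_y=\id$ for all $y<x$, then $\gap_x\sigma$ has identity bottom, so $\varphi_x=\id$ by rigidity of $\sE$. By induction $\varphi=\id$. Thus $\sE^{\vA}$ is a typed category.
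\end{construction}

\begin{proposition}
\label{prop:curry}
Transposition of functors identifies models of $(\vA,\vB)$ in $\sE$ with models of $\vB$ in $\sE^{\vA}$. It also identifies their isomorphisms.
\end{proposition}

\begin{proof}
Reduced functors $G:|\vA|\times|\vB|\to\sE$ correspond to reduced functors $\widetilde G:|\vB|\to\sE^{\vA}$. For $x\in T(\vA)$ and $y\in T(\vB)$, formula \eqref{eq:union} gives
$$
M_x(\gap_y\widetilde G)=G[x^<\times y^\le]\times_{G[x^<\times y^<]}G[x^\le\times y^<]=G[(x,y)^<].
$$
Therefore
\begin{equation}
\label{eq:fubini}
\gap_x(\gap_y\widetilde G)=\gap_{(x,y)}G.
\end{equation}
This identification respects components, so it is natural in $G$, in $x\in\fD(\vA)$ and in $y\in\fD(\vB)$. To type all the arrows $\gap_y\widetilde G$ is thus to type all the arrows $\gap_{(x,y)}G$ so that the squares $\gap_{(Q,\id)}G$ are typed. By \eqref{eq:typed}, the squares $\gap_R\widetilde G$ are typed exactly when the squares $\gap_{(\id,R)}G$ are typed. The arrows $(Q,\id)$ and $(\id,R)$ generate $\fD(\vA)\times\fD(\vB)$, which proves the first claim. The second is \eqref{eq:typed} and \eqref{eq:fubini} applied to the squares induced by a natural isomorphism.
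\end{proof}

\subsection{Cores}

\begin{definition}
A \emph{core} of a typed category $\sE$ is a contextual category $\cC$ with a fully faithful model $U:\cC\to\sE$ that has the following property. Every typed arrow with codomain $Uc$ is isomorphic, by a typed square with identity bottom, to $U(p_d)$ for exactly one $d\in T(\cC)$ with $\partial d=c$.
\end{definition}

\begin{example}
\label{ex:yoneda}
Let $\widehat\cC$ be the category of presheaves on a contextual category $\cC$, with Yoneda embedding $\yo$. Put
$$
\Ty(c)=\{d\in T(\cC)\mid\partial d=c\},\qquad\Tm(c)=\{(d,s)\mid d\in\Ty(c),\ p_ds=\id_c\}.
$$
These are presheaves under distinguished pullback. Define a typing of an arrow $f$ of $\widehat\cC$ to be a pullback square from $f$ to the projection $\Tm\to\Ty$. Rigidity holds by the universal property of pullbacks.

An arrow $c\to d$ amounts to an arrow $g:c\to\partial d$ and a section of the distinguished pullback of $p_d$ along $g$. So $\yo(p_d)$ is the pullback of $\Tm\to\Ty$ along the map $\yo(\partial d)\to\Ty$ that classifies $d$. As distinguished squares compose, these typings make $\yo$ a model. A typed arrow over $\yo c$ is determined up to isomorphism by its map $\yo c\to\Ty$, that is, by an element of $\Ty(c)$, and conversely. Hence $\yo:\cC\to\widehat\cC$ is a core.
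\end{example}

\begin{lemma}
\label{lem:core}
Let $U:\cC\to\sE$ be a core.
\begin{enumerate}[label=(\alph*)]
\item A square $p_c\to p_d$ is distinguished if and only if its image under $U$ is typed.
\item Every tower in $\sE$ is isomorphic to the \emph{tower of $c$}, namely $Uc\to U\partial c\to\cdots\to U1$, for exactly one $c\in\cC$. The isomorphism is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the image is typed. Factor the square through the distinguished square $p_{c'}\to p_d$ with the same bottom. The factor $p_c\to p_{c'}$ has identity bottom, and its image is typed by cancellation. So $c=c'$, and the factor is the identity by rigidity. The converse holds because $U$ is a model.

(b) Use induction on the length. Once the truncated tower is identified with the tower of an object $c'$, the top arrow becomes a typed arrow over $Uc'$. The definition of a core gives a unique $c$, and rigidity gives uniqueness of the isomorphism.
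\end{proof}

\section{Strictification}
\label{sec:strict}

\subsection{From models to multimorphisms}

\begin{theorem}
\label{th:strict}
Let $U:\cC\to\sE$ be a core and $\vA$ a finite ordered family of precontextual categories. Every model $G$ of $\vA$ in $\sE$ is isomorphic to $UF$ for exactly one multimorphism $F:\vA\to\cC$, which we denote by $G^\flat$.
\end{theorem}

\begin{proof}
Let $X$ be a bounded sieve with last element $x$. By \eqref{eq:union}, the square
\begin{equation}
\label{eq:step}
\begin{tikzcd}
{G[X]} \arrow[r] \arrow[d] & {G(x)} \arrow[d,"\gap_xG"]\\
{G[X^-]} \arrow[r] & {G[x^<]}
\end{tikzcd}
\end{equation}
is a pullback. Give its left side the typing that makes it a typed square. Each bounded sieve $X$ now determines a tower
$$
t_X(G):\quad G[X]\to G[X^-]\to\cdots\to G[\varnothing].
$$
By Lemma \ref{lem:core}(b), it is uniquely isomorphic to the tower of a unique $c_X\in\cC$. Let $\theta_X:Uc_X\to G[X]$ be the top of this isomorphism.

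For any tuple $x$, put $G^\flat(x)=c_{x^\le}$, and let $\theta_x:UG^\flat(x)\to G(x)$ be the resulting isomorphism. Since $U$ is fully faithful, $G^\flat$ and $X\mapsto c_X$ are functors in a unique way that makes $\theta$ natural. We check the three conditions.
\begin{itemize}
\item The truncation of $t_X(G)$ is $t_{X^-}(G)$. By uniqueness, $c_X\to c_{X^-}$ is $p_{c_X}$, and $(\theta_X,\theta_{X^-})$ is a typed square. This gives (M1).
\item If $X\subset Y$ have the same last element, the square from $G[Y]\to G[Y^-]$ to $G[X]\to G[X^-]$ is typed, by cancellation against \eqref{eq:step}. Lemma \ref{lem:core}(a) gives (M2).
\item The squares $\gap_QG$ are typed, so Lemma \ref{lem:core}(a) gives (M3).
\end{itemize}
The top arrow of $t_{x^\le}(G)$ is $\gap_xG$, so $\theta:UG^\flat\to G$ is an isomorphism of models.

For uniqueness, an isomorphism of models $\varphi:G\to G'$ induces isomorphisms $t_X(G)\cong t_X(G')$, by cancellation. So $G$ and $G'$ give the same objects $c_X$, and $\theta'=\varphi\theta$. Hence $G^\flat=G'^\flat$. Finally, if $F$ is a multimorphism, then (M1) and (M2) say that $t_X(UF)$ is the tower of $F[X]$. So $(UF)^\flat=F$, with $\theta=\id$.
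\end{proof}

\subsection{Bimorphisms and exponentials}

We now recover the two explicit definitions of \cite[\S3]{Alm26}. Let $\cA$ and $\cB$ be precontextual categories, and let $\cC$ be contextual.

\begin{definition}
A functor $H:|\cA|\times|\cB|\to|\cC|$ is a \emph{bimorphism} if:
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item $H(a,b)=1$ when $a$ or $b$ has length $0$, and each $H(p_a,b)$ is a display map;
\item when $H[(a,b)^<]$ is chosen as the distinguished pullback of $H(p_a,\partial b)$ along $H(\partial a,p_b)$, the arrow $\gap_{(a,b)}H$ is $p_{H(a,b)}$;
\item with these choices, $\gap_{(Q,\id)}H$ and $\gap_{(\id,R)}H$ are distinguished whenever $Q$ and $R$ are.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:bim}
The bimorphisms are exactly the binary multimorphisms.
\end{proposition}

\begin{proof}
Let $H$ be a binary multimorphism. Condition (B1) follows from (M1), since $a^<\times b^\le$ is a $\trianglelefteq$-initial segment of $(a,b)^\le$. The inclusions $a^<\times b^<\subset a^\le\times b^<$ and $a^<\times b^\le\subset(a,b)^<$ append the same elements $(a,b')$, for $b'<b$, in the same order. By (M2), $H[(a,b)^<]$ is therefore the distinguished pullback in (B2). Now (B2) and (B3) follow from (M1) and (M3).

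Conversely, let $H$ be a bimorphism. Then $\yo H$ is a model in $\widehat\cC$, and $H'=(\yo H)^\flat$ is a multimorphism, hence a bimorphism. By Lemma \ref{lem:core}(a), the isomorphism $\theta:H'\to H$ induces distinguished squares between gap maps. Suppose that $\theta$ is an identity at $(\partial a,b)$, $(a,\partial b)$ and $(\partial a,\partial b)$. Then $H$ and $H'$ have the same pullback in (B2). The square at $(a,b)$ is thus a distinguished square with identity bottom, so it is an identity. By induction on $\ell(a)+\ell(b)$ we get $H=H'$.
\end{proof}

\begin{definition}
The \emph{exponential} $\cC^\cA$ is the following precontextual category. An object $t$ of length $m$ is a bimorphism $(\cA,\cO_m^\pre)\to\cC$, viewed as a chain $t_m\to\cdots\to t_0$ of functors $|\cA|\to|\cC|$. We write $t_\top=t_m$. An arrow $s\to t$ is a natural transformation $s_\top\to t_\top$. The object $\partial t$ is the truncated chain, and $p_t$ is $t_m\to t_{m-1}$. A square $p_s\to p_t$ is distinguished if, for each $a\in T(\cA)$, the induced square of gap maps $p_{s_\top(a)}\to p_{t_\top(a)}$ is distinguished.
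\end{definition}

For such a chain, (B2) and (B3) are the two conditions that define an indexed sort in \cite{Alm26}, and the distinguished squares are the indexed distinguished squares. So this is Almeida's exponential.

\begin{proposition}
\label{prop:expcore}
The exponential $\cC^\cA$ is contextual, and $U:t\mapsto\yo\circ t_\top$ makes it a core of $\widehat\cC^{\cA}$.
\end{proposition}

\begin{proof}
The functor $U$ is fully faithful. By Proposition \ref{prop:curry}, the model $\yo t$ transposes to a tower $Ut\to U\partial t\to\cdots$, which types $U(p_t)$. Towers in $\widehat\cC^\cA$ are models of $(\cA,\cO_m^\pre)$ in $\widehat\cC$. So by Theorem \ref{th:strict} and Proposition \ref{prop:bim}, each of them is isomorphic to the tower of exactly one $t$.

Given a typed arrow over $Us$, put it on top of the tower of $s$ and take the corresponding $t$. By uniqueness $\partial t=s$, and by rigidity the isomorphism is the identity on the tower of $s$. Thus the typed arrow is isomorphic over $Us$ to $U(p_t)$, for exactly one $t$ with $\partial t=s$.

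By \eqref{eq:typed} and Lemma \ref{lem:core}(a) for $\yo$, a square $p_s\to p_t$ is distinguished exactly when its image under $U$ is typed. So distinguished squares are pullbacks, include the identities, and compose. Given $f:s\to\partial t$, apply the previous paragraph to the pullback of $U(p_t)$ along $Uf$. This gives a distinguished square with bottom $f$, which is unique by rigidity. The only object of length $0$ is the constant functor at $1$, and it is terminal.
\end{proof}

Say that a family of contextual functors $\cP_k\to\cA$ \emph{generates} $\cA$ if every contextual functor from $\cA$ to a contextual category is determined by its restrictions to the precontextual categories $\cP_k$. The following will be used in \S\ref{sec:syntax}.

\begin{corollary}
\label{cor:generate}
If $(\cP_k\to\cA)$ and $(\cQ_l\to\cB)$ generate, then a bimorphism $(\cA,\cB)\to\cC$ is determined by its restrictions to the pairs $(\cP_k,\cQ_l)$.
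\end{corollary}

\begin{proof}
Let $\cP$ and $\cQ$ be precontextual. By Theorem \ref{th:strict} and Propositions \ref{prop:curry} and \ref{prop:expcore}, each of the sets $\Hom(\cP;\cC^\cQ)$, $\Hom(\cP,\cQ;\cC)$ and $\Hom(\cQ;\cC^\cP)$ is in bijection with the set of isomorphism classes of models of $(\cP,\cQ)$ in $\widehat\cC$. For the first two sets this is compatible with restriction in $\cP$, and for the last two with restriction in $\cQ$. So we may apply the hypothesis to one variable at a time.
\end{proof}

\section{The multicategory structure}
\label{sec:multi}

\begin{construction}
\label{con:comp}
Let $F:\vA\to\cB$ be a multimorphism, and let $G$ be a model of $(\cB,\vW)$ in $\widehat\cC$. Transpose $G$ to a model $\widetilde G$ of $\cB$ in $\widehat\cC^{\vW}$, form $\widetilde GF$ as in Construction \ref{con:push}, and transpose back. The result is a model $G\circ F$ of $(\vA,\vW)$. Its underlying functor is $(u,w)\mapsto G(Fu,w)$, and by \eqref{eq:fubini} its typed gap maps are
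\begin{equation}
\label{eq:comp}
\gap_{(u,w)}(G\circ F)=\gap_{(Fu,w)}G.
\end{equation}

The isomorphism class of $G\circ F$ depends only on the isomorphism classes of the models $G$ and $\yo F$. For $G$ this follows from \eqref{eq:comp}. For $F$, let $F'$ be a multimorphism for a possibly different order on $\vA$, with $\yo F\cong\yo F'$. By Lemma \ref{lem:core}(a), we get a natural isomorphism $F\to F'$ that induces distinguished squares between gap maps. Then $\widetilde G$ sends it to an isomorphism of models.
\end{construction}

\begin{proposition}
\label{prop:comp}
Order the family $(\cB,\vW)$ with $\cB$ in any position, and order $(\vA,\vW)$ by putting the ordered family $\vA$ in place of $\cB$. Then $(G\circ F)^\flat$ is the functor $(u,w)\mapsto G^\flat(Fu,w)$.
\end{proposition}

\begin{proof}
Put $H=G\circ F$. Outside $T(\vA,\vW)$ both functors have value $1$, so fix $(u,w)\in T(\vA,\vW)$. It suffices to extend the identity of $G(Fu,w)=H(u,w)$ to an isomorphism of towers
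$$
t_{(Fu,w)^\le}(G)\cong t_{(u,w)^\le}(H).
$$
Indeed, the two strictifications then choose the same object and the same $\theta$, so they also agree on arrows.

For $v\le u$, put $e(v)=F[\{v'\le u\mid v'\trianglelefteq v\}]$. By (M1), $e$ is an order isomorphism from $(u^\le,\trianglelefteq)$ to the chain $(Fu)^\le$. By (M2) there are distinguished squares $Q_v:p_{e(v)}\to p_{Fv}$. Their tops $\varepsilon_v:e(v)\to Fv$ are natural in $v\le u$, and $\varepsilon_u=\id$.

Write $e$ also for the bijection $(u,w)^\le\to(Fu,w)^\le$ given by $(v,w')\mapsto(e(v),w')$. It is monotone, and it preserves the lexicographic order because the members of $\vA$ are consecutive. For sieves $Z\subset(u,w)^\le$ and $Z'\subset(Fu,w)^\le$ with $e(Z)\subset Z'$, the arrows $G(\varepsilon_v,w')$ induce an arrow $G[Z']\to H[Z]$, compatibly with restriction.

Let $Z$ be an initial segment of $(u,w)^\le$, with last element $z=(v,w')$. We obtain a commutative diagram in the arrow category:
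\[
\begin{tikzcd}
{\big(G[e(Z)]\to G[e(Z^-)]\big)} \arrow[r] \arrow[d] & {\big(H[Z]\to H[Z^-]\big)} \arrow[d]\\
{\gap_{e(z)}G} \arrow[r] & {\gap_zH.}
\end{tikzcd}
\]
The vertical arrows are the typed squares \eqref{eq:step}. Under \eqref{eq:comp}, the lower arrow is the typed square $\gap_{(Q_v,\id)}G$. To see this, note that both squares have top $G(\varepsilon_v,w')$, and compare the components of their bottoms at each $\partial_iz\in T$.
\begin{itemize}
\item If $i$ indexes a member of $\vW$, both are the projection to $G(e(v),\partial_iw')$ followed by $G(\varepsilon_v,\partial_iw')$.
\item If $i$ indexes a member of $\vA$, both are the projection to $G(\partial e(v),w')$ followed by $G(r,w')$, where $r:\partial e(v)\to F(\partial_iv)$ is induced by the inclusion of sieves.
\end{itemize}
By cancellation the upper arrow is a typed square, and in particular a pullback. As $G[\varnothing]\to H[\varnothing]$ is invertible, induction on $Z$ shows that every $G[e(Z)]\to H[Z]$ is invertible. These arrows form the required isomorphism of towers.
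\end{proof}

\begin{theorem}
\label{th:multi}
Contextual categories and multimorphisms form a symmetric multicategory, in which composition is substitution of functors.
\end{theorem}

\begin{proof}
By Theorem \ref{th:strict}, we may identify $\Hom(\vA;\cC)$ with the set of isomorphism classes of models of $\vA$ in $\widehat\cC$. Permutations act on these classes by reindexing. Construction \ref{con:comp} defines a composition of classes that does not depend on any order, so it is equivariant. By Proposition \ref{prop:comp}, this composition is substitution of functors on the multimorphisms themselves. It is therefore associative and unital.
\end{proof}

\begin{theorem}
\label{th:closed}
Let $\cA$ and the members of $\vB$ be precontextual, and let $\cC$ be contextual. Evaluation, $\ev(a,t)=t_\top(a)$, is a bimorphism $(\cA,\cC^\cA)\to\cC$. The map $F\mapsto\ev(-,F(-))$ is a bijection
$$
\Hom(\vB;\cC^\cA)\cong\Hom(\cA,\vB;\cC),
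$$
natural in all arguments, and it is also bijective on natural transformations.
\end{theorem}

\begin{proof}
Let $V$ be the model of $(\cA,\cC^\cA)$ in $\widehat\cC$ obtained by transposing the core $U$ of Proposition \ref{prop:expcore}. Its underlying functor is $\yo\circ\ev$. If $t$ has length $m$, then the tower of $V$ at $(a,t)$ is the tower of $\yo t$ at $(a,o_m)$. As $t$ is a multimorphism, this is the tower of $t_\top(a)$. Hence $V^\flat=\ev$, with $\theta=\id$.

By Proposition \ref{prop:comp}, the map in the statement sends $F$ to $(V\circ F)^\flat$, where $V\circ F$ is the transpose of $UF$. So it is the composite of three bijections: $F\mapsto[UF]$ (Theorem \ref{th:strict} for $U$), transposition (Proposition \ref{prop:curry}), and $[G]\mapsto G^\flat$ (Theorem \ref{th:strict} for $\yo$). Naturality follows from the formula for the map. The last claim holds because $t\mapsto t_\top$ is fully faithful.
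\end{proof}

\section{The monoidal structure}
\label{sec:monoidal}

From now on, the members of $\vA$ and $\vW$ are contextual. A multimorphism $\vA\to\cT$ is \emph{universal} if composition with it is a bijection $\Cont(\cT,\cC)\to\Hom(\vA;\cC)$ for every $\cC$.

Contextual categories are the models of an essentially algebraic theory \cite{Voe16}, where we take one sort of objects for each length and one sort of arrows for each pair of lengths. Such a theory, extended by any set of constants and equations, has an initial model \cite{PalVic07}. Thus any set of generating objects and arrows, subject to equations, presents a contextual category.

\begin{proposition}
\label{prop:universal}
Every finite ordered family $\vA$ admits a universal multimorphism. Universal multimorphisms are closed under composition and under the action of permutations.
\end{proposition}

\begin{proof}
Take the following generators:
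\begin{itemize}
\item an object $F(x)$ of length $\prod_i\ell(x_i)$ for each object of $|\vA|$, and an arrow $F(f)$ for each arrow;
\item an object $F[X]$ of length $\#X$ for each bounded sieve, and an arrow for each inclusion of such sieves;
\item an arrow $d_Q:F[x^<]\to F[x'^<]$ for each $Q:x\to x'$ in $\fD$.
\end{itemize}
Impose that $F$ is a cellular functor with extension $F[-]$, that $d_Q$ has the components prescribed for the bottom of $\gap_QF$, and (M3). All these conditions are equations. By Lemma \ref{lem:cellular}, a solution in $\cC$ is the same as a multimorphism $\vA\to\cC$. So the contextual category thus presented receives a universal multimorphism.

Let $F:\vA\to\cT$ be universal. We claim that composition with $F$ is a bijection
$$
\Hom(\vW,\cT;\cC)\longrightarrow\Hom(\vW,\vA;\cC)
$$
for all $\vW$ and $\cC$. For empty $\vW$ this is the definition. Otherwise, Theorem \ref{th:closed} moves the first member of $\vW$ into the exponent, compatibly with composition with $F$, and the claim follows by induction. By symmetry, the same holds with $\cT$ in any position. Hence a composite of universal multimorphisms is universal. Closure under permutations follows from equivariance.
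\end{proof}

Choose universal bimorphisms $\otimes_{\cA,\cB}:(\cA,\cB)\to\cA\otimes\cB$. The universal nullary multimorphism is the generator $o$ of the contextual category $\cO_1$ that is free on one object of length $1$.

\begin{theorem}
\label{th:main}
The category $\Cont$ is closed symmetric monoidal, with tensor product $\otimes$, unit $\cO_1$ and internal hom $\cC^\cA$. In particular, there are natural bijections
$$
\Cont(\cA\otimes\cB,\cC)\cong\{\text{bimorphisms }(\cA,\cB)\to\cC\}\cong\Cont(\cB,\cC^\cA).
$$
For any bracketing, $(f_1,\dots,f_n)\mapsto f_1\otimes\cdots\otimes f_n$ is a universal multimorphism $(\cA_1,\dots,\cA_n)\to\cA_1\otimes\cdots\otimes\cA_n$.
\end{theorem}

\begin{proof}
We give the standard argument (compare \cite{Her00}). Universality makes $\otimes$ a functor. Consider any iterated tensor product of $\cA_1,\dots,\cA_n$, in any order and with copies of $\cO_1$ inserted. Composing and permuting the chosen universal multimorphisms gives a multimorphism from $(\cA_1,\dots,\cA_n)$ to this product. It is natural in the $\cA_i$, and it is universal by Proposition \ref{prop:universal}.

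Between any two such products there is therefore exactly one contextual functor that respects these multimorphisms, and it is a natural isomorphism. Call these functors \emph{canonical}, and take canonical functors as the associator, the unitors and the symmetry. By the associativity and equivariance in Theorem \ref{th:multi}, canonical functors are closed under composition and under $\otimes$. Both sides of each coherence axiom are thus canonical, hence equal.

The displayed bijections come from Proposition \ref{prop:bim} and Theorem \ref{th:closed}. They show that $\cA\otimes-$ is left adjoint to $(-)^\cA$.
\end{proof}

\begin{remark}
These are the coherence isomorphisms of \cite[\S7]{Alm26}. The associator sends $f\otimes(g\otimes h)$ to $(f\otimes g)\otimes h$, and the unitors send $o\otimes f$ and $f\otimes o$ to $f$. By Lemma \ref{lem:core}(a), a multimorphism is related to each of its permutations by a natural isomorphism that induces distinguished squares between gap maps. This is the condition that defines a shuffling diagram, so the symmetries also agree.
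\end{remark}

\section{Comparison with the tensor product of theories}
\label{sec:syntax}

\subsection{The syntactic construction}

Let $\bbA$ and $\bbB$ be generalized algebraic theories. For sorts $\bX\vdash U$ and $\bY\vdash V$, write $\bX'=(\bX,x:U)$ and $\bY'=(\bY,y:V)$. The \emph{subject} of an axiom introducing a sort $\bX\vdash U$ is the context $\bX'$. The subject of an axiom introducing a term $\bX\vdash u:U$ is the section $\mathbf u:\bX\to\bX'$ with last entry $u$. In the same way, an equality axiom has two subjects, one for each side. We write $\partial$ for deletion of the last entry of a context or of a context morphism.

We take from \cite{Alm25} the theory $\bbA\otimes\bbB$ (\S\S2, 5), and its comparison functor and substitution property (\S6). We use only the following description of them, in which (S3) restates the list of axioms in terms of subjects.
\begin{enumerate}[label=\textbf{(S\arabic*)}]
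\item Contexts $\bX=(x_i:X_i)_i$ and $\bY=(y_j:Y_j)_j$ have a product $\bX\otimes\bY=(x_iy_j:X_i\otimes Y_j)_{i,j}$, listed lexicographically. Context morphisms have products $\mathbf f\otimes\bY=(f_i\otimes y_j)_{i,j}$ and $\bX\otimes\mathbf g=(x_i\otimes g_j)_{i,j}$, where $x\otimes y=xy$ for variables. These define a functor
$$
\otimes_{\bbA,\bbB}:|\cC(\bbA)|\times|\cC(\bbB)|\longrightarrow|\cC(\bbA\otimes\bbB)|.
$$
The whole construction commutes with inclusions of subtheories.

\item Let $\mathbf f$ and $\mathbf g$ be morphisms into $\bX$ and $\bY$, with canonical lifts $\mathbf f'=(\mathbf f,x)$ and $\mathbf g'=(\mathbf g,y)$ into $\bX'$ and $\bY'$. Then the following equalities are derivable:
$$
U[\mathbf f]\otimes V\equiv(U\otimes V)[\partial(\mathbf f'\otimes\bY')],\qquad U\otimes V[\mathbf g]\equiv(U\otimes V)[\partial(\bX'\otimes\mathbf g')].
$$

\item A pair of axioms $J$ of $\bbA$ and $J'$ of $\bbB$ contributes at most one axiom $J\odot J'$ to $\bbA\otimes\bbB$, and all axioms arise in this way. There are three forms.
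\begin{enumerate}[label=(\alph*)]
\item $J$ and $J'$ are introductions whose subjects $\xi$ and $\eta$ are not both sections. Then $J\odot J'$ introduces a symbol, whose generic instance is the last entry of $\xi\otimes\eta$. If $\xi\otimes\eta$ is a context, this is a sort in context $\partial(\xi\otimes\eta)$. If it is a morphism, this is a term over its domain, whose sort is the last sort of its codomain substituted along $\partial(\xi\otimes\eta)$.
\item $J$ and $J'$ introduce terms, with subjects $\mathbf u$ and $\mathbf v$. Then $J\odot J'$ equates the last entries of $(\mathbf u\otimes\bY')\circ(\bX\otimes\mathbf v)$ and $(\bX'\otimes\mathbf v)\circ(\mathbf u\otimes\bY)$.
\item $J$ is an equality with subjects $\xi_1,\xi_2$, and $J'$ is an introduction with subject $\eta$, these not all being sections. Then $J\odot J'$ equates the last entries of $\xi_1\otimes\eta$ and $\xi_2\otimes\eta$. The same applies with the roles of $J$ and $J'$ exchanged.
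\end{enumerate}
\end{enumerate}

We also use Cartmell's description \cite{Car86} of contextual functors out of $\cC(\bbA)$ as interpretations of the symbols of $\bbA$ that satisfy its axioms. It implies that $\cC(-)$ sends unions of chains to colimits, and sends the union of two extensions of a theory with disjoint sets of new symbols to a pushout.

\begin{lemma}
\label{lem:synbim}
The functor $\otimes_{\bbA,\bbB}$ is a bimorphism.
\end{lemma}

\begin{proof}
By (S1), a product with the empty context is empty, and $\bX\otimes\bY$ is an initial part of $\bX'\otimes\bY$. This gives (B1). The morphism $\bX\otimes\bY'\to\bX\otimes\bY$ only forgets variables. So the distinguished pullback of $\bX'\otimes\bY$ along it appends the declarations $xy_j:U\otimes Y_j$ to $\bX\otimes\bY'$. The result is $\partial(\bX'\otimes\bY')$, and the gap map forgets $xy$. This gives (B2). The last entries of $\mathbf f'\otimes\bY'$ and $\bX'\otimes\mathbf g'$ are the variable $xy$, so (S2) gives (B3).
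\end{proof}

\subsection{The universal property}

\begin{theorem}
\label{th:syntax}
The bimorphism $\otimes_{\bbA,\bbB}$ is universal, so $\cC(\bbA)\otimes\cC(\bbB)\cong\cC(\bbA\otimes\bbB)$. The tensor product of theories extends uniquely to a functor for which the $\otimes_{\bbA,\bbB}$ are natural, and this functor is part of a closed symmetric monoidal structure on $\GAT$.
\end{theorem}

\begin{proof}
The second sentence follows from the first by transporting Theorem \ref{th:main} along $\GAT\simeq\Cont$.

An axiom can be used in a derivation only after its well-formedness has been derived. Well-order the axioms of $\bbA$ compatibly with the least heights of these derivations. The initial segments form a continuous chain of theories $\bbA_\mu$, with one axiom added at each step. Choose $\bbB_\nu$ likewise. We prove the first sentence for $(\bbA_\mu,\bbB_\nu)$ by induction on $(\mu,\nu)$ in the product order.

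By Theorem \ref{th:main}, $\otimes$ preserves colimits in each variable. So if $\mu$ or $\nu$ is zero or a limit, then $\cC(\bbA_\mu)\otimes\cC(\bbB_\nu)\to\cC(\bbA_\mu\otimes\bbB_\nu)$ is a colimit of earlier comparison maps, and is invertible.

For the successor step, change notation so that $\bbA\subset\bbA'$ and $\bbB\subset\bbB'$ add single axioms $J$ and $J'$. Write $\cA$, $\cA'$, $\cB$, $\cB'$ for the syntactic categories, and put $\bbD=(\bbA'\otimes\bbB)\cup(\bbA\otimes\bbB')$. Then $\bbA'\otimes\bbB'$ is obtained from $\bbD$ by adding $J\odot J'$, if there is such an axiom. Let $H:(\cA',\cB')\to\cE$ be a bimorphism. By the induction hypothesis and the pushout property of $\cC(\bbD)$, there is a unique $K:\cC(\bbD)\to\cE$ such that $K(f\otimes g)=H(f,g)$ for all pairs $(f,g)$ coming from $(\cA',\cB)$ or $(\cA,\cB')$. Call these pairs \emph{old}. We must show that $K$ has exactly one extension $K'$ with $K'\circ\otimes_{\bbA',\bbB'}=H$.

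\medskip
\noindent\textbf{Extending $K$.} In cases (b) and (c), the new axiom equates the last entries of two objects or two arrows of $\cC(\bbD)$. In (b), $K$ sends both to $H(\mathbf u,\mathbf v)$. In (c), it sends them to $H(\xi_1,\eta)$ and $H(\xi_2,\eta)$, which are equal because $\xi_1=\xi_2$ in $\cA'$; the exchanged case is the same. So $K$ satisfies the new axiom and has a unique extension $K'$. If there is no new axiom, take $K'=K$.

In case (a) we must have $K'(\xi\otimes\eta)=H(\xi,\eta)$. This determines the interpretation of the new symbol, and we check that it is admissible.
\begin{itemize}
\item Suppose that $\xi=a$ and $\eta=b$ are objects. As in Lemma \ref{lem:synbim}, the context of the new sort is the distinguished pullback of $p_a\otimes\partial b$ along $\partial a\otimes p_b$. By (B2), $K$ sends it to $\partial H(a,b)$. So $H(a,b)$ interprets the sort.
\item Suppose that $\xi=a$ is an object and $\eta:\partial b\to b$ is a section. Deleting the last entry of $a\otimes\eta$ leaves an arrow $k:a\otimes\partial b\to\partial(a\otimes b)$ of $\cC(\bbD)$. By (S1), its two components are $(\partial a\otimes\eta)\circ(p_a\otimes\partial b)$ and the identity. An interpretation of the new term is a lift of $K(k)$ along $p_{H(a,b)}$. The arrow $H(a,\eta)$ is such a lift, because $p_{H(a,b)}\circ H(a,\eta)$ has components $H(p_a,\eta)$ and the identity. If $\xi$ is a section and $\eta$ is an object, exchange the two components.
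\end{itemize}

\noindent\textbf{Comparing with $H$.} The bimorphism $H'=K'\circ\otimes_{\bbA',\bbB'}$ agrees with $H$ on old pairs, and on $(\xi,\eta)$ in case (a). If $J$ is an equality, then $\cA\to\cA'$ generates, so $H'=H$ by Corollary \ref{cor:generate}. The same holds if $J'$ is an equality.

Otherwise, $\cA'$ is generated by $\cA$ and the functor $\cP\to\cA'$ that picks out $\xi$. Here $\cP$ is $\cO_m^\pre$ for the appropriate $m$, with a section of $p_{o_m}$ freely adjoined if $\xi$ is a section. Define $\cQ\to\cB'$ from $\eta$ in the same way. By Corollary \ref{cor:generate}, it remains to compare $H$ and $H'$ on $|\cP|\times|\cQ|$. It suffices to do so on pairs consisting of a generating arrow and an identity.

Such a pair is old unless the identity is that of a newly introduced sort. If exactly one of $\xi$ and $\eta$ is a section, the only pair that is not old is $(\xi,\eta)$, where the two bimorphisms agree. If $\xi=a$ and $\eta=b$ are objects, the pairs that are not old are $(p_a,b)$ and $(a,p_b)$. By (B2), each bimorphism sends these to $p_{H(a,b)}$ followed by a projection of the same distinguished pullback. Hence $H'=H$.
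\end{proof}

\end{document}
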